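\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\dm}{\,\mathrm{d}\mu}
\newcommand{\e}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Calder\'on--Zygmund theory\\ on arbitrary measured metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Weak type $1$ estimates for singular integrals are usually proved in two stages. First one finds, in the underlying space, a family of sets with good covering properties. Then one decomposes an integrable function along these sets and brings in the kernel.

For Coifman and Weiss \cite{CW} the sets are balls and the measure is doubling. Nazarov, Treil and Volberg \cite{NTV} and Tolsa \cite{T} replaced doubling by the condition $\mu(B(x,r))\le r^n$, for kernels bounded by $d(x,y)^{-n}$; a common extension is in \cite{HLYY}. Hebisch and Steger \cite{HS} reached some groups of exponential growth by introducing \emph{Calder\'on--Zygmund spaces}, where the existence of the sets and of the decomposition is an axiom.

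Vallarino's thesis \cite{V} starts from the question whether there is a weak type $1$ theory of maximal and singular integral operators on measured metric spaces that are not doubling. She verifies the axiom of \cite{HS} for Damek--Ricci spaces and their products, and deduces a Mihlin--H\"ormander theorem. The axiom was later verified for solvable extensions of stratified groups \cite{MOV} and for all connected amenable Lie groups \cite{H}. (There is also a recent preprint \cite{CMV} on the nondoubling theory, which we know only by its title.)

We show that there is such a theory on \emph{every} measured metric space $(X,d,\mu)$. By this we mean a separable metric space with a $\sigma$-finite Borel measure; no relation between $d$ and $\mu$ is assumed.

We identify a kernel $K$ with the operator $Kf(x)=\int K(x,y)f(y)\dm(y)$. A family $(K_j)_{j\in\ZZ}$ of kernels is \emph{standard}, with exponent $\e\in(0,1]$, if for all $j$ in $\ZZ$ and $y,z$ in $X$
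\begin{align}
\int |K_j(x,y)|\,\bigl(1+2^{-j}d(x,y)\bigr)^{\e}\dm(x)&\le 1,\label{size}\\
\int |K_j(x,y)-K_j(x,z)|\dm(x)&\le \bigl(2^{-j}d(y,z)\bigr)^{\e}.\label{smooth}
\end{align}
Up to normalisation, these are the kernel conditions of Hebisch and Steger (see \cite[Remark 3.3]{V}).

\begin{main}\label{A}
Let $(K_j)$ be a standard family on any measured metric space.
\begin{itemize}
\item[(i)] If $\int|K_j(x,y)|\dm(y)\le1$ for all $j$ and $x$, then $f\mapsto\sup_j|K_jf|$ is of weak type $1$.
\item[(ii)] If the maximal truncation $h\mapsto\sup_{l<k}|\sum_{l<j\le k}K_j^*h|$ is bounded on $L^q$ for some $q\in(1,\infty)$, then the operators $\sum_{|j|\le N}K_j$ are of weak type $1$, uniformly in $N$.
\item[(iii)] If $(K_j^*)$ is standard too, and $K_j1=K_j^*1=0$ for all $j$, then $\sum_jK_j$ converges strongly on $L^2$ to an operator which is of weak type $1$ and bounded on $L^p$ for $1<p<\infty$.
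\end{itemize}
The weak type constants depend only on $\e$ and, in {\rm(ii)}, on the norm of the maximal truncation.
\end{main}

Parts (i) and (iii) involve nothing but the size, smoothness and cancellation of the kernels. In (ii) we assume more than the $L^2$ boundedness required in \cite{HS}. Something more is necessary: we show that on general spaces $L^2$ boundedness gives no weak type bound, even if $(K_j)$ and $(K_j^*)$ are both standard.

The proof rests on a Calder\'on--Zygmund decomposition that uses no sets (Theorem \ref{dec}). The kernels themselves carry the mass of $f$, one scale after another, to points where there is still room for it. This is a variant of the filling scheme of Chacon and Ornstein \cite{CO} and Rost \cite{R}. Treating the good part by duality with maximal truncations is an idea of \cite{NTV}.

Part (i) is an analogue of Z\'o's theorem \cite{Z}; for maximal inequalities under weak doubling assumptions see \cite{NT}. Decompositions obtained from obstacle problems, which are related to filling, have recently given geometry-free estimates for particular operators attached to a Laplacian; see \cite{OSS}, and also \cite{LLL}.

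\medskip
Next we discuss spectral multipliers. Let $L$ be a nonnegative selfadjoint operator on $L^2$ of a $\sigma$-finite measure space. We assume that $P_t=e^{-tL}$ is \emph{sub-Markovian}, i.e., $0\le f\le1$ implies $0\le P_tf\le1$. Given $s_0,s_\infty>0$, put $s(t)=s_0$ if $t\ge1$ and $s(t)=s_\infty$ if $t<1$. Consider the single scale estimate
\begin{equation}\tag{$M_p$}
\|F(tL)\|_{p\to p}\le C\,\|F\|_{H^{s(t)}(\mathbb R)}\qquad\forall t>0,\quad \operatorname{supp}F\subseteq[1/4,4].
\end{equation}
Fix a smooth function $\psi$, supported in $[1/3,3]$, with $\sum_j\psi(4^j\lambda)=1$ for $\lambda>0$.

\begin{main}\label{B}
Let $M$ be a bounded Borel function on $[0,\infty)$ with $M(0)=0$. Suppose that, for some $\delta\in(0,1]$, it satisfies the mixed Mihlin--H\"ormander condition
$$\sup_{t>0}\|M(\cdot/t)\,\psi\|_{H^{s(t)+\delta}(\mathbb R)}<\infty.$$
\begin{itemize}
\item[(i)] Suppose that $(M_1)$ holds, that the space is a measured metric space, and that the operators $P_{4^j}$ have kernels which form a constant multiple of a standard family. Then $M(L)$ is of weak type $1$.
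\item[(ii)] If $1<p<\infty$ and $(M_p)$ holds, then $M(L)$ is bounded on $L^p$, with no further assumption.
\end{itemize}
\end{main}

For instance, on any complete Riemannian manifold the weak type multiplier theorem follows from $(M_1)$ and a gradient estimate for the heat semigroup (Corollary \ref{man}). These are the two analytic estimates proved in \cite[Chapter 4]{V}; the admissible sets constructed there are not needed. For the $L^p$ conclusion $(M_1)$ alone is enough, since it implies $(M_p)$. For the weak type conclusion it is not, as a second counterexample shows.

Results like Theorem \ref{B}(ii) are due to Carbery \cite{Ca} and Seeger \cite{Se} for Fourier multipliers, and are known on doubling spaces under off-diagonal estimates \cite{SYY}. Kriegler and Weis \cite{KW} dispense with geometry, but they assume $R$-bounds where $(M_p)$ asks only for norm bounds.

Section 1 contains two lemmata on standard families. In Section 2 we construct the decomposition and apply it to maximal operators. Section 3 deals with singular integrals and Section 4 with spectral multipliers.

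\section{Notation and preliminary results}

{\footnotesize We regroup a standard family according to the distance between the two variables, and we record the effect of cancellation.\par}
\medskip

In Sections 1--3 the constants $C$ and $c$ depend only on $\e$. We write $|K|$ for the operator with kernel $|K(x,y)|$. If $(K_j)$ is standard, then so is $(|K_j|)$.

Let $\omega(s)=\min\{1,(2-s)_+\}$, and define
$$\omega_{j,j}(s)=\omega(2^{-j}s),\qquad \omega_{j,l}(s)=\omega(2^{-l}s)-\omega(2^{1-l}s)\quad(l>j).$$
These functions are nonnegative and $\sum_{l\ge j}\omega_{j,l}=1$. Given a standard family, put
\begin{equation}\label{defS}
K_{j,l}(x,y)=|K_j(x,y)|\,\omega_{j,l}\bigl(d(x,y)\bigr),\qquad S_l=c\sum_{j\le l}K_{j,l}.
\end{equation}

\begin{lem}\label{regroup}
If $c>0$ is small enough, then the following hold:
\begin{itemize}
\item[(i)] $\int K_{j,l}(x,y)\dm(x)\le 2\cdot2^{-\e(l-j)}$, and $S_l(x,y)=0$ if $d(x,y)>2^{l+1}$;
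\item[(ii)] $(S_l)$ is standard with exponent $\e/3$;
\item[(iii)] if $(K_j^*)$ is standard, then $(S_l^*)$ is standard with exponent $\e/3$.
\end{itemize}
\end{lem}

\begin{proof}
The function $\omega_{j,l}$ is supported in $[0,2^{l+1}]$, and in $[2^{l-1},2^{l+1}]$ if $l>j$. So (i) follows from \eqref{size}, and it gives the size condition for $S_l$.

Put $n=l-j$ and $s=2^{-l}d(y,z)$. The Lipschitz constant of $\omega_{j,l}$ is at most $2^{1-l}$. Hence $\|K_{j,l}(\cdot,y)-K_{j,l}(\cdot,z)\|_1$ is at most $(2^ns)^\e+\min\{1,2s\}\le3(2^ns)^\e$. By (i) it is also at most $4\cdot2^{-\e n}$, and so it is at most $4\cdot2^{-\e n/3}s^{\e/3}$. Summing over $n$ we obtain (ii).

Finally, the construction commutes with taking adjoints, which gives (iii).
\end{proof}

\begin{lem}\label{comp}
Suppose that $A$ satisfies \eqref{smooth} with index $k$ and exponent $\gamma\le\e$. Suppose that $B$ satisfies \eqref{size} with index $j\le k$, and that $B^*1=0$. If $A$ is bounded on $L^1$, then the kernel of $AB$ satisfies
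$$\int|AB(x,y)|\dm(x)\le2^{-\gamma(k-j)}.$$
\end{lem}

\begin{proof}
We have $AB(x,y)=\int\bigl(A(x,z)-A(x,y)\bigr)B(z,y)\dm(z)$. Integrate the absolute value first in $x$ and then in $z$.
\end{proof}

\section{Maximal operators}

{\footnotesize We construct a Calder\'on--Zygmund decomposition adapted to a given standard family, and we deduce Theorem \ref{A}(i).\par}

\subsection{The decomposition}

In contrast with the classical decomposition, the good function depends on the scale.

\begin{teo}\label{dec}
Let $(K_j)$ be a standard family with $K_j=0$ for $j<j_0$. Let $f\ge0$ be in $L^1$ and let $\alpha>0$. There exist a set $\Omega$ and functions $g_l\ge0$, $l\ge j_0$, with the following properties:
\begin{itemize}
\item[(i)] $g=\sum_lg_l$ satisfies $g\le\alpha$ and $\|g\|_1\le\|f\|_1$;
\item[(ii)] $\mu(\Omega)\le\|f\|_1/\alpha$;
\item[(iii)] if $G_j=\sum_{l<j}g_l$, then
$$\sum_j\int_{\Omega^c}|K_j(f-G_j)|\dm\le C\,\|f\|_1.$$
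\end{itemize}
\end{teo}

\begin{proof}
\textbf{Step 1: the construction.} Let $S_l$ be as in \eqref{defS}. Start from $a_{j_0}=f$ and $G_{j_0}=0$. Given $a_l\ge0$ and $G_l\le\alpha$, put
$$g_l=\min\{S_la_l,\ \alpha-G_l\}.$$
Write $g_l=\theta_l\,S_la_l$ with $0\le\theta_l\le1$, and define
$$\pi_l(z,y)=\theta_l(z)\,S_l(z,y)\,a_l(y),\qquad f_l(y)=\int\pi_l(z,y)\dm(z).$$
Since $\int S_l(z,y)\dm(z)\le1$, we have $f_l\le a_l$. So we may continue with
$$a_{l+1}=a_l-f_l,\qquad G_{l+1}=G_l+g_l.$$
In words, $a_l$ is the mass which has not yet moved. It is offered to the other points according to $S_l$, and each point accepts as much as it can without exceeding the level $\alpha$.

The marginals of $\pi_l$ are $f_l$ and $g_l$. Hence
\begin{equation}\label{mass}
\sum_l\|g_l\|_1=\sum_l\|f_l\|_1\le\|f\|_1,
\end{equation}
and (i) follows. Put $\Omega=\{g=\alpha\}$; then (ii) holds. If $g_l(x)<S_la_l(x)$ for some $l$, then $G_{l+1}(x)=\alpha$, and $x$ is in $\Omega$. Therefore
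\begin{equation}\label{off}
\sum_lS_la_l=g\qquad\text{on }\Omega^c.
\end{equation}
To prove (iii) we write
\begin{equation}\label{split}
f-G_j=a_j+\sum_{l<j}(f_l-g_l).
\end{equation}

\textbf{Step 2: the mass which has not moved.} For $l\ge j$ we have $a_j=a_l+\sum_{j\le i<l}f_i$. Since $|K_j|=\sum_{l\ge j}K_{j,l}$,
$$\sum_j|K_ja_j|\le\frac1c\sum_lS_la_l+\sum_i\ \sum_{j\le i<l}K_{j,l}f_i.$$
By \eqref{off}, the integral of the first term over $\Omega^c$ is at most $\|f\|_1/c$. By Lemma \ref{regroup}(i) and \eqref{mass}, the integral of the second term over $X$ is at most
$$2\sum_i\|f_i\|_1\sum_{j\le i<l}2^{-\e(l-j)}\le C\,\|f\|_1.$$

\textbf{Step 3: the mass which has moved.} We have
\begin{equation}\label{moved}
K_j(f_l-g_l)(x)=\iint\bigl(K_j(x,y)-K_j(x,z)\bigr)\,\pi_l(z,y)\dm(z)\dm(y),
\end{equation}
and $d(y,z)\le2^{l+1}$ wherever $\pi_l(z,y)\ne0$. By \eqref{smooth} and \eqref{mass},
$$\sum_l\sum_{j>l}\|K_j(f_l-g_l)\|_1\le\sum_l\|f_l\|_1\sum_{j>l}2^{\e(l+1-j)}\le C\,\|f\|_1.$$
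Together with \eqref{split} and Step 2, this proves (iii).
\end{proof}

\subsection{The maximal operator $\mathcal M$}

Suppose that $(K_j)$ is standard and that $|K_j|1\le1$ for all $j$. Define
$$\mathcal Mf=\sup_I\frac{\sum_{j\in I}|K_j|\,|f|}{1+\sum_{j\in I}|K_j|1},$$
where $I$ runs over the finite subsets of $\ZZ$. Since $\sup_j|K_jf|\le2\mathcal Mf$, the next result contains Theorem \ref{A}(i).

\begin{teo}\label{max}
The operator $\mathcal M$ is of weak type $1$ and bounded on $L^2$, with bounds that depend only on $\e$.
\end{teo}

\begin{proof}
By monotone convergence we may assume that $K_j=0$ for $j<j_0$. Apply Theorem \ref{dec} to $f\ge0$ and the family $(|K_j|)$. Since $G_j\le\alpha$,
$$\mathcal Mf\le\alpha+\sum_j\bigl|\,|K_j|(f-G_j)\bigr|.$$
By (ii) and (iii) of that theorem, $\mu(\{\mathcal Mf>2\alpha\})\le C\|f\|_1/\alpha$. Moreover $\mathcal M$ is sublinear and contractive on $L^\infty$, so the $L^2$ bound follows from the Marcinkiewicz theorem.
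\end{proof}

\section{Calder\'on--Zygmund theory}

{\footnotesize We reduce the weak type estimate to a bound for maximal truncations. We then prove that bound for kernels with cancellation, and show that $L^2$ boundedness cannot take its place.\par}

\subsection{The weak type estimate}

Suppose that only finitely many $K_j$ are nonzero, and put
$$T=\sum_jK_j,\qquad T^*_\sharp h=\sup_l\Bigl|\sum_{j>l}K_j^*h\Bigr|.$$

\begin{teo}\label{weak}
Let $(K_j)$ be standard. Suppose that there exists $B\ge1$ such that
\begin{equation}\label{test}
\int(T^*_\sharp h-B)_+\dm\le B\,\mu(E)
\end{equation}
whenever $\mu(E)<\infty$ and $|h|\le1_E$. Then $T$ is of weak type $1$, with constant at most $CB$.
\end{teo}

\begin{proof}
It suffices to consider $f\ge0$. Apply Theorem \ref{dec} and write
$$Tf=\sum_jK_j(f-G_j)+w,\qquad w=\sum_jK_jG_j=\sum_l\sum_{j>l}K_jg_l.$$
The function $w$ is integrable, so $E=\{|w|>2B\alpha\}$ has finite measure. Let $h=1_E\,w/|w|$. Then
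$$2B\alpha\,\mu(E)\le\langle w,h\rangle\le\int g\,T^*_\sharp h\dm
\le B\,\|g\|_1+\alpha\int(T^*_\sharp h-B)_+\dm.$$
By \eqref{test}, $\mu(E)\le\|f\|_1/\alpha$. With (ii) and (iii) of Theorem \ref{dec} we obtain
$$\mu\bigl(\{|Tf|>(2B+1)\alpha\}\bigr)\le C\,\|f\|_1/\alpha.\qedhere$$
\end{proof}

If $T^*_\sharp$ has norm at most $B$ on $L^q$, then \eqref{test} holds, because $(u-B)_+\le B^{1-q}u^q$ for $u\ge0$. This proves Theorem \ref{A}(ii).

\begin{rem}
For Theorem \ref{weak} we may sum \eqref{moved} over $j>l$ before taking absolute values. So \eqref{smooth} may be weakened to the H\"ormander type condition
$$\int\Bigl|\sum_{j>l}\bigl(K_j(x,y)-K_j(x,z)\bigr)\Bigr|\dm(x)\le1\qquad\text{if }d(y,z)\le2^{l+1}.$$
\end{rem}

\subsection{Kernels with cancellation}

\begin{proof}[Proof of Theorem \ref{A}(iii)]
\textbf{Step 1: the $L^2$ bound.} Let $j\le k$. The operators $K_kK_j^*$ and $K_k^*K_j$ are contractions on $L^\infty$. By Lemma \ref{comp}, their norms on $L^1$ are at most $2^{-\e(k-j)}$. Interpolating and taking adjoints, we get
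\begin{equation}\label{ao}
\|K_kK_j^*\|_{2\to2},\ \|K_k^*K_j\|_{2\to2}\le2^{-\e|k-j|/2}\qquad\forall j,k\in\ZZ.
\end{equation}
By the Cotlar--Stein lemma the partial sums are uniformly bounded on $L^2$ and converge strongly.

It remains to verify \eqref{test} with $B=C$ when only finitely many $K_j$ are nonzero. Indeed, the weak type bound then passes to the limit. The $L^p$ bounds follow by interpolation and duality, as the hypotheses are symmetric.

\textbf{Step 2: a Cotlar inequality.} Fix $h$ with $|h|\le1_E$, and put
$$u_l=\sum_{j>l}K_j^*h,\qquad v_l=\sum_{j\le l}K_j^*h,\qquad\sigma_l=S_l^*1\le1.$$
Let $\mathcal M$ be the maximal operator of the standard family $(S_l^*)$. Define
$$\mathcal Gh=\Bigl(\sum_l\sigma_l^{-1}|S_l^*v_l|^2\Bigr)^{1/2},$$
where terms with $\sigma_l=0$ are omitted. We claim that
\begin{equation}\label{cotlar}
T^*_\sharp h\le C+3\,\mathcal M(T^*h)+\sqrt2\,\mathcal Gh.
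\end{equation}

By \eqref{smooth}, $|u_l(y)-u_l(z)|\le C$ if $d(y,z)\le2^{l+1}$. Hence
\begin{equation}\label{c1}
|\sigma_lu_l-S_l^*u_l|\le C\sigma_l.
\end{equation}
Moreover $|K_j^*h|\le\sum_{l\ge j}K_{j,l}^*1$. So Lemma \ref{regroup}(i) gives, for every interval of integers $I=(i,k]$,
\begin{equation}\label{c2}
\sum_{j\in I}|K_j^*h|\le\frac1c\sum_{l\in I}\sigma_l+2\sum_{j\le k<l}2^{-\e(l-j)}\le C\Bigl(1+\sum_{l\in I}\sigma_l\Bigr).
\end{equation}

Now fix $i$ and a point of $X$. If $\sum_{l>i}\sigma_l\le1$ at this point, then $|u_i|\le C$ by \eqref{c2}. Otherwise there is $I=(i,k]$ with $1\le\sum_{l\in I}\sigma_l\le2$. By \eqref{c2}, $|u_i-u_l|\le C$ for $l$ in $I$. Using \eqref{c1} and $u_l=T^*h-v_l$, we get
$$|u_i|\le C+\sum_{l\in I}\sigma_l|u_l|\le C+\sum_{l\in I}S_l^*|T^*h|+\sum_{l\in I}|S_l^*v_l|.$$
The first sum on the right is at most $3\mathcal M(T^*h)$. The second is at most $\sqrt2\,\mathcal Gh$, by the Cauchy--Schwarz inequality. This proves \eqref{cotlar}.

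\textbf{Step 3: the square function.} Put $U_l=\sigma_l^{-1/2}S_l^*$. Since $|U_l\varphi|^2\le S_l^*|\varphi|^2$, this is a contraction on $L^2$. For $n\ge0$ let $N(y,x)$ be the kernel of $S_l^*K_{l-n}^*$. By \eqref{size} and Lemma \ref{comp},
$$\int|N(y,x)|\dm(x)\le\sigma_l(y),\qquad\int|N(y,x)|\dm(y)\le2^{-\e n/3}.$$
By the Cauchy--Schwarz inequality, $V_l=U_lK_{l-n}^*$ has norm at most $2^{-\e n/6}$ on $L^2$. Combining this with \eqref{ao},
$$\|V_lV_k^*\|_{2\to2}\le\min\{2^{-\e n/3},2^{-\e|l-k|/2}\}\le2^{-\e n/6}\,2^{-\e|l-k|/4}.$$
Schur's test for the operator matrix $(V_lV_k^*)$ gives $\sum_l\|V_lh\|_2^2\le C2^{-\e n/6}\|h\|_2^2$. We sum over $n$ by Minkowski's inequality and obtain $\|\mathcal Gh\|_2\le C\|h\|_2$.

\textbf{Step 4.} By \eqref{cotlar}, Theorem \ref{max} and Steps 1 and 3, we have $T^*_\sharp h\le C+H$, where $\|H\|_2^2\le C\mu(E)$. Since $(H-1)_+\le H^2$, condition \eqref{test} follows.
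\end{proof}

\subsection{A counterexample}

\begin{prop}
There is an absolute constant $C$ with the following property. For every integer $m\ge1$ there exist a finite measured metric space and a finite sum $T=\sum K_j$ such that $(K_j/C)$ and $(K_j^*/C)$ are standard with exponent $1$, $\|T\|_{2\to2}\le2$, and the weak type $1$ constant of $T$ is at least $m/4$.
\end{prop}

\begin{proof}
\textbf{Step 1: one block.} Let $n=2m+2$ and $y_*=-2^m$. The set $Y=\{y_*\}\cup\{0,1,\dots,2\cdot4^m\}\subset\mathbb R$ has diameter at most $2^n$. Let $\nu$ be the probability measure on $Y$ such that $\nu(y_*)=\eta$ and $\nu(y)$ is proportional to $D^y$ for $y\ge0$. Here $D=12m2^n$, and $\eta\le\nu(0)$ will be chosen last.

For $1\le j\le2m$ and $y\ge0$ define
$$k_j(x,y)=\pm\,(1-4^{-m}y)_+\,\frac{1_{\{y<x\le y+2^j\}}}{2^j\,\nu(x)},$$
with the minus sign if $j\le m$ and the plus sign if $j>m$. Put $k_j(x,y_*)=0$ if $j\le m$, and $k_j(x,y_*)=k_j(x,0)$ if $j>m$. These kernels vanish for $|x-y|>2^{j+1}$, and
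$$\|k_j(\cdot,y)\|_1\le1,\qquad\|k_j(\cdot,y)-k_j(\cdot,z)\|_1\le3\cdot2^{-j}|y-z|,\qquad\|k_j(x,\cdot)\|_1\le3/D.$$
Since $6/D\le2^{-n}$, the last bound makes the adjoints satisfy \eqref{smooth} trivially. The operator $b=\sum_{j\le2m}k_j$ satisfies
$$\|b\|_{2\to2}\le2m\,(3/D)^{1/2}\le1,\qquad|b1|\le2^{-n-1},\qquad b^*1=m\,1_{\{y_*\}}.$$

Let $k_{n-1}=0$ and $k_n(x,y)=-b1(x)$. Then $k_1,\dots,k_n$ and their adjoints satisfy \eqref{size} and \eqref{smooth} up to an absolute constant. Their sum is $b(I-\mathcal E)$, where $\mathcal E$ is the expectation with respect to $\nu$.

\textbf{Step 2: the product.} Let $X=Y^N$, with the product measure and the distance $d(x,y)=\max_i2^{ni}|x_i-y_i|$. For $1\le i\le N$ and $1\le j\le n$ put
$$K_{ni+j}=\mathcal E^{\otimes(i-1)}\otimes k_j\otimes I^{\otimes(N-i)}.$$
The first $i-1$ coordinates contribute at most $2^{ni}$ to the distance. Two points that differ in a coordinate after the $i$-th are at distance at least $2^{ni+n}$. Hence $K_{ni+j}$ and its adjoint inherit \eqref{size} and \eqref{smooth} from $k_j$, up to an absolute constant.

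Split $b(I-\mathcal E)$ as $(I-\mathcal E)b(I-\mathcal E)+\mathcal Eb(I-\mathcal E)$. The projections $\mathcal E^{\otimes(i-1)}\otimes(I-\mathcal E)\otimes I^{\otimes(N-i)}$ are mutually orthogonal, so
$$\|T\|_{2\to2}\le\|b\|_{2\to2}+N\,\|b^*1\|_2\le1+Nm\,\eta^{1/2}.$$

Let $\varphi=\eta^{-1}1_{\{y_*\}}$ and $f(x)=N^{-1}\sum_i\varphi(x_i)$, so that $\|f\|_1=1$. Then $Tf(x)=N^{-1}\sum_i\beta(x_i)$, where $\beta=b(\varphi-1)$. The function $\beta$ has mean $m(1-\eta)$ and is bounded independently of $\eta$ and $N$. By Chebyshev's inequality, $\mu(\{Tf>m/2\})\ge1/2$ if $N$ is large and $\eta\le1/4$. We fix such an $N$ and then take $\eta\le(Nm)^{-2}$.
\end{proof}

\section{Spectral multipliers}

{\footnotesize We show that $(M_p)$ controls commutators with multiplication operators. From this we deduce both parts of Theorem \ref{B}. We end by showing that $(M_1)$ alone does not give weak type $1$.\par}
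\medskip

From now on constants may depend on $p$, $\delta$, $M$ and the constants in the hypotheses. Since $L$ is real and selfadjoint, $F(L)$ equals its transpose. Hence
$$\|F(L)\|_{2\to2}\le\|F(L)\|_{p\to p}=\|F(L)\|_{p'\to p'}.$$

We use two classical facts about symmetric sub-Markovian semigroups, valid for $1<p<\infty$ \cite{St,Co}. The first is Stein's maximal theorem: $f\mapsto\sup_t|P_tf|$ is bounded on $L^p$. The second is that $\|F(L)\|_{p\to p}\le C_p\sup_{\operatorname{Re}z>0}|F(z)|$ if $F$ is holomorphic in the right half plane and $F(0)=0$. By Khinchin's inequality the latter gives
\begin{equation}\label{LP}
\Bigl\|\Bigl(\sum_j|\zeta(4^jL)f|^2\Bigr)^{1/2}\Bigr\|_p\le C_p\,\|f\|_p,\qquad\zeta(\lambda)=\frac{\lambda}{(1+\lambda)^2}.
\end{equation}

\subsection{Commutators}

\begin{lem}\label{comm}
Suppose that $(M_p)$ holds, where $1\le p<\infty$. Let $N\ge\max\{s_0,s_\infty\}$ be an integer. The following hold uniformly in $t>0$.
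\begin{itemize}
\item[(i)] For $F$ in $C^N[0,\infty)$,
$$\|F(tL)\|_{p\to p}\le C\max_{k\le N}\sup_{\lambda\ge0}\,(1+\lambda)^{N+1}|F^{(k)}(\lambda)|.$$
\item[(ii)] Let $F$ be supported in $[1/3,3]$, with $\|F\|_{H^{s(t)+\delta}}\le1$. Then $F(tL)=\sum_{k\ge0}B_k$, where the $B_k$ are functions of $L$ and, for $\phi\in L^\infty$ and $\tilde p\in\{p,2\}$,
$$\|B_k\|_{p\to p}\le C2^{-\delta k},\qquad\|[\phi,B_k]\|_{p\to\tilde p}\le C2^{(2N+4)k}\,\|[\phi,P_t]\|_{p\to\tilde p}.$$
\end{itemize}
\end{lem}

\begin{proof}
To prove (i), let $F_0(\lambda)=F(\lambda)-F(0)e^{-\lambda}$. The $C^N$ norm of $F_0(4^{-j}\cdot)\psi$ is at most $C4^{-|j|}$ times the maximum in (i). Apply $(M_p)$ to these functions and sum over $j$.

To prove (ii), apply (i) to $\exp(i\tau e^{-\lambda})-1$. This gives $\|e^{i\tau P_t}\|_{p\to p}\le C(1+|\tau|)^N$ for real $\tau$. By Duhamel's formula
$$[\phi,e^{i\tau P_t}]=i\int_0^\tau e^{i(\tau-\sigma)P_t}\,[\phi,P_t]\,e^{i\sigma P_t}\,\mathrm d\sigma.$$
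A smooth function $G$ supported in $[1/4,4]$ has the form $G(\lambda)=\Phi(e^{-\lambda})$, with $\Phi$ smooth and compactly supported. Fourier inversion for $\Phi$ gives
\begin{align*}
\|[\phi,G(tL)]\|_{p\to\tilde p}&\le C\,\|[\phi,P_t]\|_{p\to\tilde p}\int|\widehat\Phi(\tau)|\,(1+|\tau|)^{2N+1}\,\mathrm d\tau\\
&\le C\,\|G\|_{C^{2N+3}}\,\|[\phi,P_t]\|_{p\to\tilde p}.
\end{align*}

Let $\chi$ be a mollifier supported in $[-1/12,1/12]$. Put $\chi_k=2^k\chi(2^k\cdot)$ for $k\ge0$, and $\chi_{-1}=0$. The functions $F*(\chi_k-\chi_{k-1})$ are supported in $[1/4,4]$ and their sum is $F$. Their norms are $O(2^{-\delta k})$ in $H^{s(t)}$ and $O(2^{(2N+4)k})$ in $C^{2N+3}$. We take for $B_k$ the corresponding functions of $tL$.
\end{proof}

\subsection{The weak type estimate}

\begin{proof}[Proof of Theorem \ref{B}(i)]
Put $K_j=M(L)\psi(4^jL)$, so that $\sum_jK_j=M(L)$ strongly on $L^2$. We verify the hypotheses of Theorem \ref{A}(ii), up to a constant factor.

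\textbf{Step 1: the kernels.} Let $p_j$ be the kernel of $P_{4^j}$, and let $\gamma$ be the exponent of this family. Put $F_j(\lambda)=M(4^{-j}\lambda)\psi(\lambda)e^\lambda$. The operator $K_j$ has kernel
$$K_j(\cdot,y)=F_j(4^jL)\,p_j(\cdot,y).$$
By $(M_1)$ the operators $F_j(4^jL)$ are uniformly bounded on $L^1$. So \eqref{smooth} holds for every $\e\le\gamma$.

Fix $j$ and $y$, and write $F_j(4^jL)=\sum_kB_k$ as in Lemma \ref{comm}. Let $w=(1+2^{-j}d(\cdot,y))^\gamma$ and $\phi=\min\{w,R\}$. Since $|\phi(x)-\phi(x')|\le(2^{-j}d(x,x'))^\gamma$, we have $\|[\phi,P_{4^j}]\|_{1\to1}\le C$. Also $\|\phi\,p_j(\cdot,y)\|_1\le C$. Write $\phi B_k=[\phi,B_k]+B_k\phi$ and let $R\to\infty$. We obtain
$$\|w\,B_kp_j(\cdot,y)\|_1\le C2^{(2N+4)k},\qquad\|B_kp_j(\cdot,y)\|_1\le C2^{-\delta k}.$$
By H\"older's inequality, $\sum_k\|w^\theta B_kp_j(\cdot,y)\|_1\le C$ for a small $\theta>0$. This is \eqref{size} with $\e=\gamma\theta$.

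\textbf{Step 2: the truncations.} Let $\Psi(\lambda)=\sum_{j>0}\psi(4^j\lambda)$ and $\Psi(0)=1$. Then $\Psi$ has bounded support, equals $1$ near $0$, and
$$\sum_{l<j\le k}K_j^*=\bigl(\Psi(4^lL)-\Psi(4^kL)\bigr)\,\overline M(L).$$
Now
$$\sup_l|\Psi(4^lL)h|\le\sup_t|P_th|+\Bigl(\sum_l|\Psi(4^lL)h-P_{4^l}h|^2\Bigr)^{1/2}.$$
The first term is bounded on $L^2$ by Stein's maximal theorem, and the second by the spectral theorem.
\end{proof}

\begin{coro}\label{man}
Let $L$ be the Laplace--Beltrami operator of a complete connected Riemannian manifold, or a left invariant sub-Laplacian on a connected Lie group with right Haar measure. Suppose that $(M_1)$ holds and that $\|\nabla P_th\|_\infty\le Ct^{-1/2}\|h\|_\infty$ for all $t>0$. If $M$ is as in Theorem \ref{B}, then $M(L)$ is of weak type $1$.
\end{coro}

\begin{proof}
By duality, the gradient estimate gives \eqref{smooth} for the heat kernel, with $\e=1$.

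Write $e^{-\lambda^2}=\sum_{k\ge0}F_k(\lambda)$, where $F_k$ is even, $\widehat F_k$ is supported in $[-2^k,2^k]$, and each Schwartz seminorm of $F_k$ is $O(4^{-k})$. By Lemma \ref{comm}(i), $\|F_k(\sqrt{tL})\|_{1\to1}\le C4^{-k}$. By finite propagation speed, the kernel of this operator is supported where $d(x,y)\le2^k\sqrt t$. Summing over $k$ gives \eqref{size} for the heat kernel, with $\e=1$.
\end{proof}

\subsection{The $L^p$ estimate}

By duality we may assume that $p>2$. Define $r$ by $1/r=1/2-1/p$, and let $q=r/2$, which is the index conjugate to $p/2$. Fix $h\ge0$ in $L^1\cap L^\infty$ with $\|h\|_q=1$, and put
$$\phi_t=(P_th)^{1/2},\qquad J(t)=\|P_th\|_q^q.$$
The function $J$ is nonincreasing, with values in $[0,1]$.

\begin{lem}\label{energy}
For all $s,t>0$,
$$\|\phi_t-\phi_{t+s}\|_r^r+\|[\phi_t,P_s]\|_{p\to2}^r\le C\,\bigl(J(t)-J(t+s)\bigr).$$
\end{lem}

\begin{proof}
There is a constant $c$, with $0<c\le\min\{1,q-1\}$, such that for $a,b\ge0$
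$$a^q-b^q-qb^{q-1}(a-b)\ge c\,(a^{q/2}-b^{q/2})^2.$$
Indeed, for $b=1$ the ratio of the left side to $(a^{q/2}-1)^2$ extends to a positive continuous function on $[0,\infty]$. Equivalently,
$$(1-c)a^q-qb^{q-1}a+2c\,b^{q/2}a^{q/2}\ge-(q-1-c)\,b^q.$$
Substitute $a=P_th$ and apply $P_s$. The right side is a nonpositive constant, so it remains a lower bound. The result holds almost everywhere for all rational $b$, hence for all $b$, and we may take $b=P_{t+s}h(x)$ at the point $x$. With $u=\phi_t^q$ and $v=\phi_{t+s}^q$ this reads
$$(1-c)P_s(u^2)+2c\,vP_su\ge(1+c)\,v^2.$$
We integrate and rearrange, and obtain
$$J(t)-J(t+s)=\|u\|_2^2-\|v\|_2^2\ge c\,\bigl(\|u\|_2^2-\|P_su\|_2^2+\|P_su-v\|_2^2\bigr).$$
By the spectral theorem, $\|u-P_su\|_2^2\le\langle u-P_su,u\rangle\le\|u\|_2^2-\|P_su\|_2^2$. Therefore
\begin{equation}\label{en}
\|u-v\|_2^2+\langle u-P_su,u\rangle\le C\,\bigl(J(t)-J(t+s)\bigr).
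\end{equation}
Since $|a-b|^r\le(a^q-b^q)^2$, this gives the bound for $\phi_t-\phi_{t+s}$.

For the commutator, let $\phi\ge0$, $f$ and $g$ be simple functions. Suppose that they take the values $\phi_i,f_i,g_i$ on disjoint sets $E_i$ of finite measure, and vanish elsewhere. The numbers $p_{ik}=\langle P_s1_{E_k},1_{E_i}\rangle$ are nonnegative and symmetric, and $\sum_kp_{ik}\le\mu(E_i)$. By H\"older's inequality with exponents $r$, $p$ and $2$,
\begin{align*}
|\langle[\phi,P_s]f,g\rangle|&\le\sum_{i,k}p_{ik}\,|\phi_i-\phi_k|\,|f_k|\,|g_i|\\
&\le\Bigl(\sum_{i,k}p_{ik}(\phi_i^q-\phi_k^q)^2\Bigr)^{1/r}\|f\|_p\|g\|_2\\
&\le\bigl(2\langle\phi^q-P_s\phi^q,\phi^q\rangle\bigr)^{1/r}\|f\|_p\|g\|_2.
\end{align*}
Let $\phi$ tend to $\phi_t$ in $L^r$, and use \eqref{en}.
\end{proof}

\begin{prop}\label{vector}
Let $n\ge0$ be an integer. Let $B_j$ be contractions on both $L^2$ and $L^p$ such that
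$$\|[\phi,B_j]\|_{p\to2}\le4^{n/r}\,\|[\phi,P_{4^j}]\|_{p\to2}\qquad\forall\phi\in L^\infty.$$
Then, for every finite family $(f_j)$ in $L^2\cap L^p$,
$$\Bigl\|\Bigl(\sum_j|P_{4^j}B_jf_j|^2\Bigr)^{1/2}\Bigr\|_p\le C\,(n+1)^{1/r}\,\Bigl\|\Bigl(\sum_j|f_j|^2\Bigr)^{1/2}\Bigr\|_p.$$
\end{prop}

\begin{proof}
Normalise the norm on the right to be $1$. Since $|P_tg|^2\le P_t|g|^2$, by duality it suffices to prove that, for every $h$ as above,
$$\sum_j\|\phi_{4^j}B_jf_j\|_2^2\le C\,(n+1)^{2/r}.$$
Divide $[4^{j+n},4^{j+n+1}]$ into intervals of length $4^j$. One of them, say $[\tau_j,\tau_j+4^j]$, satisfies
$$J(\tau_j)-J(\tau_j+4^j)\le4^{-n}\bigl(J(4^{j+n})-J(4^{j+n+1})\bigr).$$
Write
$$\phi_{4^j}B_j=B_j\phi_{\tau_j}+R_j,\qquad R_j=[\phi_{\tau_j},B_j]+(\phi_{4^j}-\phi_{\tau_j})B_j.$$
By H\"older's inequality and Stein's maximal theorem on $L^q$,
$$\sum_j\|B_j(\phi_{\tau_j}f_j)\|_2^2\le\int\Bigl(\sup_tP_th\Bigr)\sum_j|f_j|^2\dm\le C.$$
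By Lemma \ref{energy} and the choice of $\tau_j$,
$$\sum_j\|R_j\|_{p\to2}^r\le C\sum_j\bigl(J(4^j)-J(4^{j+n+1})\bigr)\le C\,(n+1).$$
Since $p>2$, we have $\sum_j\|f_j\|_p^p\le1$. H\"older's inequality now gives $\sum_j\|R_jf_j\|_2^2\le C(n+1)^{2/r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(ii)]
Let $F_j(\lambda)=M(4^{-j}\lambda)\psi(\lambda)e^\lambda\zeta(\lambda)^{-2}$, and write $F_j(4^jL)=\sum_kB_{j,k}$ as in Lemma \ref{comm}. For $f$ in $L^2\cap L^p$ and $g$ in $L^2\cap L^{p'}$,
$$\langle M(L)f,g\rangle=\sum_j\sum_k\bigl\langle P_{4^j}B_{j,k}\,\zeta(4^jL)f,\ \zeta(4^jL)g\bigr\rangle.$$
For fixed $k$, Proposition \ref{vector} applies to the operators $C^{-1}2^{\delta k}B_{j,k}$, with $n\le C(k+1)$. Using \eqref{LP} on $L^p$ and on $L^{p'}$, we conclude that
$$|\langle M(L)f,g\rangle|\le C\sum_{k\ge0}2^{-\delta k}(k+1)^{1/r}\,\|f\|_p\|g\|_{p'}\le C\,\|f\|_p\|g\|_{p'}.\qedhere$$
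\end{proof}

\subsection{A counterexample}

\begin{prop}
There exist a symmetric sub-Markovian semigroup and a function $M$ with the following properties: $(M_1)$ holds for all $s_0,s_\infty>1/2$, the function $M$ satisfies the Mihlin--H\"ormander condition of every order, and $M(L)$ is not of weak type $1$.
\end{prop}

\begin{proof}
Let $H\ne0$ be a real function in $C_c^\infty(1,2)$. Define $M(\lambda)=\lambda H(\lambda)$ on $[1,4]$, and extend it by $M(4\lambda)=M(\lambda)$. Since $H$ is not analytic, $\sup_m\|H^{(m)}\|_\infty/m!=\infty$. So the divided difference $\Delta=H[a_0,\dots,a_m]$ is as large as we wish in absolute value, for suitable $m\ge1$ and distinct points $a_i$ in $[1,2]$.

We shall construct a generator on a finite set such that $\|F(tL)\|_{1\to1}\le13\|F\|_\infty$ for all $t>0$ and all $F$ supported in $[1/4,4]$, while the weak type constant of $M(L)$ is at least $|\Delta|/10$. A direct sum of such generators proves the proposition.

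\textbf{Step 1: a one-way chain.} Let $\kappa=\frac12\min_{i\ne l}|a_i-a_l|$ and $N=\lfloor\kappa^{-m-1}\rfloor$. Let $\rho$ be a small number of the form $4^{-n}$. The states are the pairs $(k,i)$, with $1\le k\le N$ and $0\le i\le m+1$. We put $o=(1,0)$ and $\partial_k=(k,m+1)$.

From $(k,i)$, $i\le m$, the chain jumps to $(k,i+1)$ at rate $\kappa\rho^k$ and to $(k+1,0)$ at rate $(a_i-\kappa)\rho^k$. If $k=N$, the latter jump means killing. At $\partial_k$ the chain is killed at rate $\rho^{N+k}$.

Denote the jump rates by $q(x,y)$, the total rate at $x$ by $\lambda_x$, and the matrix $\operatorname{diag}(\lambda_x)-q$ by $A$. It is triangular, with simple eigenvalues $\lambda_z$. Its spectral projections have entries $r_z(x)\ell_z(y)$, where $r_z(z)=\ell_z(z)=1$ and
$$(\lambda_x-\lambda_z)\,r_z(x)=\sum_yq(x,y)r_z(y),\qquad(\lambda_y-\lambda_z)\,\ell_z(y)=\sum_x\ell_z(x)q(x,y).$$

Let $z=(k,i)$ with $i\le m$. For $i'\le i\le i''\le m$ these equations give
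$$r_z(k,i')=\prod_{i'\le l<i}\frac{\kappa}{a_l-a_i},\qquad\ell_z(k,i'')=\prod_{i<l\le i''}\frac{\kappa}{a_l-a_i},$$
and each factor has modulus at most $1/2$. As $\rho\to0$, the same equations show the following.
\begin{itemize}
\item If the first coordinate of $x$ is less than $k$, then $r_z(x)$ tends to $r_z(k,0)$ times the probability of reaching $(k,0)$ from $x$. The remaining entries of $r_z$ vanish.
\item $\ell_z(\partial_k)\to-\ell_z(k,m)\kappa/a_i$ and $\ell_z(k+1,0)\to-\sum_{l\le m}\ell_z(k,l)(a_l-\kappa)/a_i$. The remaining entries of $\ell_z$ tend to $0$.
\end{itemize}
So in the limit $\sum_{i\le m}|r_{(k,i)}(x)|\le2$ and $\sum_y|\ell_z(y)|\le6$. If $z=\partial_k$, then $\ell_z=1_{\{z\}}$ and $r_z(x)$ tends to a probability.

For small $\rho$, the support of $F(t\,\cdot)$ meets at most one of the groups of eigenvalues $\{a_i\rho^k\}_i$ and $\{\rho^{N+k}\}$. For each group, $\max_x\sum_{z,y}|r_z(x)\ell_z(y)|$ has limit at most $12$.

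Finally, let $\vartheta=\prod_i(\kappa/a_i)\le1/N$. Since $M(a_i\rho^k)=a_iH(a_i)$ and $M(\rho^{N+k})=0$, the formulae above give
$$\lim_{\rho\to0}|M(A)_{o,\partial_k}|=(1-\vartheta)^{k-1}\kappa^{m+1}|\Delta|\ge\frac{|\Delta|}{8N}.$$

\textbf{Step 2: symmetrisation.} Fix a small $\rho$. Choose masses $\mu(x)$, equal at all the points $\partial_k$, such that $\mu(y)\ge\Lambda\mu(x)$ whenever $q(x,y)>0$. For each such pair add a jump from $y$ to $x$ at rate $q(x,y)\mu(x)/\mu(y)$.

The resulting matrix $L$ is selfadjoint on $L^2(\mu)$, and $e^{-tL}$ is sub-Markovian. As $\Lambda\to\infty$ it tends to $A$, together with its eigenvalues and spectral projections. Hence, for large $\Lambda$,
$$\|F(tL)\|_{1\to1}=\|F(tL)\|_{\infty\to\infty}\le13\,\|F\|_\infty.$$
The function $f=1_{\{o\}}/\mu(o)$ has norm $1$ in $L^1$, and by symmetry
$$|M(L)f(\partial_k)|=\frac{|M(L)_{o,\partial_k}|}{\mu(\partial_1)}>\frac{|\Delta|}{10N\mu(\partial_1)}\qquad k=1,\dots,N.$$
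These $N$ points have total mass $N\mu(\partial_1)$, so the weak type constant is at least $|\Delta|/10$.
\end{proof}

\end{document}
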